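\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\title{A short proof of the fibering criterion for alternating states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gir\~ao, Nogueira and Salgueiro that the surface of an alternating Kauffman state is a fiber exactly when its reduced graph is a tree. The alternating condition has to be imposed after pendant trees are removed, as the original argument tacitly does. We show that the statement is false otherwise.
\end{abstract}

\maketitle

\section{Introduction}

A Seifert surface $F\subset S^3$ is a \textit{fiber} if it is a page of a fibration of $S^3-\partial F$ over the circle or, equivalently, if $S^3$ cut open along $F$ is a product between the two sides of $F$. We are concerned with recognizing fibers from a link diagram.

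Stallings \cite{St} showed that a Murasugi sum of fibers is a fiber, and Gabai \cite{Ga} proved the converse. Futer, Kalfagianni and Purcell \cite{FKP} found that the surface of a homogeneous state is a fiber exactly when a certain graph is a tree, and Futer \cite{Fu} reproved this from Gabai's theorem. Gir\~ao, Nogueira and Salgueiro \cite{GNS} gave the same criterion for alternating states. Later, Gir\~ao and Purcell \cite{GP} obtained an algebraic test for all states. Both of these papers also rest on Gabai's theorem. We now recall the setting.

A \textit{state} $\sigma$ of a link diagram labels each crossing $A$ or $B$, according to which of its two smoothings is chosen. The smoothed diagram is a family of circles, which cut the projection sphere into \textit{regions}. Cap the circles with disjoint disks below the sphere, and restore each crossing by a half-twisted band. The result is the \textit{state surface} $S_\sigma$. Its spine is the \textit{state graph} $G_\sigma$, whose vertices are the circles and whose labeled edges are the crossings. Identifying edges that have the same endpoints and the same label gives the \textit{reduced graph} $G'_\sigma$.

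\begin{defn}[\cite{GNS}]\label{def:alt}
A state is \textit{alternating} if the following holds on each side of each circle $C$: two crossings that are consecutive along that side and have equal labels join $C$ to the same circle.
\end{defn}

A \textit{leaf} is a vertex of degree one in $G'_\sigma$, that is, a circle whose crossings all have one label and all lead to one other circle. Erasing a leaf and its crossings gives a state of a smaller diagram. To \textit{prune} a state is to repeat this until no leaf remains, which removes the pendant trees of $G'_\sigma$. The criterion of \cite{GNS} is as follows.

\begin{thm}\label{thm:main}
Let $\sigma$ be a state that is alternating once pruned. Then $S_\sigma$ is a fiber if and only if $G'_\sigma$ is a tree.
\end{thm}

The words ``once pruned'' are a correction to \cite[Theorem 1]{GNS}. The proof there discards the trees inside an innermost cycle and then applies Definition \ref{def:alt} to what is left. But discarding trees can destroy the alternating condition, and the uncorrected statement is false.

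\begin{exa}\label{ex}
Join four unnested circles in a cycle by crossings labeled $A,A,A,B$. The state surface is an unknotted annulus with $3-1=2$ half twists. This is a Hopf band, so it is a fiber. Two of the circles meet two $A$-crossings, which divide each of them into two arcs. To each of these four arcs attach a small new circle by one $B$-crossing, in the same region as the other crossings. The labels around each circle now read $AB$, $ABAB$ or $B$, so the state is alternating. We have only added four kinks, so the surface is still a Hopf band. Yet the reduced graph has a cycle.
\end{exa}

Kinks can be used in this way to make any state alternating without changing its surface, so some correction is unavoidable. The correction changes nothing for states without leaves, and it admits every state whose reduced graph is a tree.

We deduce Theorem \ref{thm:main} from a statement with no hypothesis on the state. Call a cycle of $G_\sigma$ \textit{alternating} if its labels read $ABAB\cdots AB$. Cycles have no repeated vertices, and length two is allowed.

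\begin{thm}\label{thm:any}
Let $\sigma$ be any state.
\begin{itemize}
\item[(a)] If $G'_\sigma$ is a tree, then $S_\sigma$ is a fiber.
\item[(b)] If $G_\sigma$ has an alternating cycle, then $S_\sigma$ is not a fiber.
\end{itemize}
\end{thm}

The argument of \cite{GNS} for non-fibering ends by exhibiting an alternating cycle, so Theorem \ref{thm:any} also covers every unpruned state for which that argument is valid.

Part (a) is known \cite{GNS, GP}, and we prove it by the usual plumbing method, as in \cite{Fu}. The simplification is in part (b). For innermost cycles this is \cite[Lemma 3]{GNS}, obtained from Gabai's theorem through a sequence of Murasugi decompositions. We observe instead that the annulus around \textit{any} alternating cycle lies in a sphere that meets $S_\sigma$ nowhere else. A dimension count then shows that the Seifert form is degenerate. No converse to Stallings' theorem, reduced surface or innermost cycle is needed.

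For (b) we claim only the proof as new: the statement can also be derived from Kato's result \cite{Ka} that an alternating cycle in a Seifert graph makes the top part of the HOMFLY polynomial vanish. Our count is modeled on the block triangular Seifert matrix of a Murasugi sum, used for instance in \cite{Ma, Ki}.

In Section \ref{sec:trees} we fix a picture of $S_\sigma$ and prove part (a). In Section \ref{sec:cycles} we prove part (b) and Theorem \ref{thm:main}.

\section{Fibers from trees}\label{sec:trees}

A fiber is connected and orientable. If $S_\sigma$ is not, then $G'_\sigma$ is disconnected or has an odd cycle, and both theorems hold trivially. So from now on $S_\sigma$ is connected and oriented, and $G_\sigma$ is bipartite.

Write $C_v$ and $\Delta_v$ for the circle and the disk of a vertex $v$. As in Menasco's picture of a diagram, we enclose each band in a small ball, or \textit{bubble}, with its equator in the projection sphere. The bubble meets the disks only in the two ends of the band, which we call its \textit{feet}. The other two sides of the band are the \textit{overstrand}, on the upper hemisphere of the bubble, and the \textit{understrand}, on the lower one.

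The disks cut the ball below the projection sphere into smaller balls, one under each region. Let $X_R$ be the ball under the region $R$, and $X^+$ the ball above the projection sphere, both with the bubbles scooped out. These are balls whose interiors miss $S_\sigma$. The sphere $\partial X^+$ contains all circles and all overstrands. The sphere $\partial X_R$ contains the disks whose circles border $R$, and the understrands of the crossings in $R$.

\begin{defn}
Suppose a sphere $\Sigma$ meets a Seifert surface $F$ in a disk $\Delta$ and splits $S^3$ into balls $Q_1,Q_2$. Put $F_i=F\cap Q_i$. If $F_1-\Delta$ and $F_2-\Delta$ are attached to $\Delta$ along disjoint arcs of $\partial\Delta$, then $F$ is a \textit{Murasugi sum} of $F_1$ and $F_2$.
\end{defn}

We include a proof of the next classical fact for completeness. It is a form of the standard cut-and-paste argument; compare \cite{Ga, BG}.

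\begin{thm}[Stallings \cite{St}]\label{thm:sum}
A Murasugi sum of two fibers is a fiber.
\end{thm}

\begin{proof}
Let $M(F)$ denote $S^3$ cut open along $F$. To say that $F$ is a fiber is to say that $M(F)$ is a lens $\{(p,t)\in F\times\mathbb R: 0\le t\le h(p)\}$, whose top and bottom are the two sides of $F$. Here $h\geq 0$ is continuous and vanishes exactly on $\partial F$. We may identify either side of $F$ with $F\times 0$ by the identity.

The disk $E=\overline{\Sigma-\Delta}$ cuts $M(F)$ into two pieces, namely $Q_i$ cut open along $F_i$, for $i=1,2$. Attaching the other ball to the $i$-th piece along $E$ gives $M(F_i)$. This does not change the piece up to homeomorphism, and it replaces $E$ in its boundary by a copy of $\Delta$. Hence $M(F)$ is $M(F_1)\cup M(F_2)$, glued along a copy of $\Delta$ in each.

Realize $M(F_1)$ and $M(F_2)$ as lenses $-h_1\le t\le 0$ and $0\le t\le h_2$, with these copies at $\Delta\times 0$, and extend each $h_i$ by zero to $F$. Then
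\[M(F)=\{(p,t)\in F\times \mathbb R: -h_1(p)\le t\le h_2(p)\}.\]
This is a lens, because $h_1+h_2$ vanishes exactly on $\partial F$.
\end{proof}

\begin{lem}\label{lem:leaf}
Let $\tau$ be obtained from $\sigma$ by erasing a leaf $v$. If $S_\tau$ is a fiber, then so is $S_\sigma$.
\end{lem}

\begin{proof}
The $k$ bands at $v$ lie in one region $R$ and lead to one vertex $w$. Let $T$ be their union with $\Delta_v$ and $\Delta_w$. As the labels agree, $T$ is the standard surface of the $(2,\pm k)$ torus link, which is a fiber (up to reflection, the Milnor fiber of $x^2+y^k$).

Let $Y$ be the union of $X_R$ and the bubbles of these $k$ bands. It is a ball containing $T$, its interior misses $S_\tau$, and $T\cap S_\tau=\Delta_w\subset\partial Y$. Push $\partial Y-\Delta_w$ slightly outward near $T$ and slightly inward near $S_\tau$. The new sphere meets $S_\sigma$ only in $\Delta_w$, with $T$ on one side and $S_\tau$ on the other. Now apply Theorem \ref{thm:sum}.
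\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}(a)]
Pruning $\sigma$ leaves one circle with no crossings. Its surface is a disk, which is a fiber. Restore the leaves one at a time, using Lemma \ref{lem:leaf}.
\end{proof}

\section{A new proof of Theorem \ref{thm:main}}\label{sec:cycles}

Note first that all edges of a cycle of $G_\sigma$ lie in one region. Indeed, each circle separates the projection sphere, so a cycle that changed sides at a circle would have to visit it twice.

\begin{lem}\label{lem:sphere}
Let $\gamma$ be an alternating cycle, and let $N\subset S_\sigma$ be the annulus formed by its disks and bands. Then there is a sphere $\Sigma$ with $\Sigma\cap S_\sigma=N$.
\end{lem}

\begin{proof}
Let $R$ be the region containing the edges of $\gamma$, and orient the circles of $\gamma$ as part of $\partial R$. One strand of each band joins the initial points of its two feet, and the other joins their terminal points. The label of the band says which of the two is the overstrand.

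On each circle of $\gamma$, the curves $\partial N$ contain two arcs, each running from the terminal point of one foot to the initial point of the other. The two bands have different labels, so such an arc joins two overstrands or two understrands. Thus one component of $\partial N$ contains only overstrands and lies in $\partial X^+$, while the other contains only understrands and lies in $\partial X_R$. Cap them with disks properly embedded in the balls $X^+$ and $X_R$. The union of $N$ with these two disks is the required sphere.
\end{proof}

Recall that the Seifert form of $F$ is $\theta(x,y)=\operatorname{lk}(x^+,y)$ on $H_1(F;\mathbb Q)$, where $x^+$ is $x$ pushed off $F$ to the positive side. If $F$ is a fiber, the push-off $F\to S^3-F$ is a homotopy equivalence, so $\theta$ is nondegenerate by Alexander duality.

\begin{proof}[Proof of Theorem \ref{thm:any}(b)]
Take $\gamma$, $N$ and $\Sigma$ as in Lemma \ref{lem:sphere}. The sphere $\Sigma$ bounds a ball $Q_+$ on the positive side of $N$, and a ball $Q_-$ on the negative side. Every disk or band not in $N$ lies in exactly one of them. So the surfaces $S_\sigma\cap Q_\pm$ have as spines two subgraphs $G_\pm$, with union $G_\sigma$ and intersection $\gamma$. Put $V=H_1(G_\sigma;\mathbb Q)$ and $V_\pm=H_1(G_\pm;\mathbb Q)\subset V$. The Mayer--Vietoris sequence gives
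\[\dim V_++\dim V_-=\dim V+1.\]

The positive push-off of a curve in $S_\sigma\cap Q_+$ lies in the interior of $Q_+$, so it has linking number zero with every curve in $Q_-$. Therefore $\theta(V_+,V_-)=0$. For a nondegenerate $\theta$ this would force $\dim V_++\dim V_-\le\dim V$. Hence $\theta$ is degenerate, and $S_\sigma$ is not a fiber.
\end{proof}

It remains to find an alternating cycle.

\begin{lem}\label{lem:walk}
Let $\tau$ be an alternating state with at least one crossing and no leaves, and with $G_\tau$ bipartite. Then $G_\tau$ has an alternating cycle.
\end{lem}

\begin{proof}
Suppose we arrive at a circle $C$ along an edge $e$. We can leave along an edge that either lies on the other side of $C$ from $e$, or has the other label. For otherwise all edges at $C$ lie on one side and have one label. By Definition \ref{def:alt} they then all lead to the same circle, and $C$ is a leaf.

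Walk by this rule until a vertex is first repeated. The closed part of the walk is a cycle. It lies in one region, so its label changes at every vertex, except possibly the repeated one. Its length is even, so the label changes there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G'_\sigma$ is a tree, apply Theorem \ref{thm:any}(a). Otherwise $G'_\sigma$ has a cycle, which survives pruning. The pruned state then satisfies the hypotheses of Lemma \ref{lem:walk}, so it has an alternating cycle. This is also a cycle of $G_\sigma$, and $S_\sigma$ is not a fiber by Theorem \ref{thm:any}(b).
\end{proof}

\begin{rem}
One could instead correct \cite[Theorem 1]{GNS} by imposing Definition \ref{def:alt} on each block of $G_\sigma$ separately. The same proof gives that version: if $G'_\sigma$ is not a tree, then some block defines a state with crossings and no leaves, and Lemma \ref{lem:walk} applies to it.
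\end{rem}

\end{document}
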